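\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf\large #1}\nopagebreak\bigskip}
\begin{document}

\begin{center}
{\bf\Large Subharmonic Configurations\\[1ex] via the Maximum Principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\bf Abstract}
\begin{quote}
Bj\"ork, Borcea and B\o gvad showed that a subharmonic function with a piecewise holomorphic derivative is locally piecewise harmonic. We give a short proof, based on the maximum principle and an elementary construction of paths along which finitely many harmonic functions are monotone. It does not need the original assumption that the Laplacian is supported on a null set. The same assumption can then be removed from their theorem on positive measures with algebraic Cauchy transform.
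\end{quote}

\head{Introduction}

Let $V$ be a subharmonic function in a domain $\Omega\subset\mathbf C$, not identically $-\infty$, and let $g_1,\ldots,g_k$ be holomorphic in $\Omega$. We consider the condition
\[
\partial V/\partial z\in\{g_1(z),\ldots,g_k(z)\}\quad\text{for almost every }z\in\Omega,\tag{*}
\]
where the derivative is taken in the sense of distributions. It holds in particular when $\supp\Delta V$ is a null set and $\partial V/\partial z$ equals one of the $g_j$ in each component of its complement. This is what is meant in \cite{BBB} by a \emph{piecewise holomorphic} derivative.

In a simply connected domain, twice the real part of a primitive of $g_j$ is a harmonic function $H_j$ with $\partial H_j/\partial z=g_j$. One expects $V$ to be glued together from functions $H_j+c$. The difficulty is to show that locally only finitely many constants $c$ occur. The following statement contains the main result of Bj\"ork, Borcea and B\o gvad \cite[Theorem 1]{BBB}.

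{\bf Theorem 1.} \emph{Assume $(*)$. Let $U\subset\Omega$ be a simply connected domain, let $H_1,\ldots,H_k$ be harmonic in $U$ with $\partial H_j/\partial z=g_j$, and let $U_0$ be open and relatively compact in $U$. Then there are constants $c_1,\ldots,c_m$ such that at every point of $U_0$ the function $V$ agrees with one of the functions $H_j+c_\nu$. Moreover, $U_0\cap\supp\Delta V$ is a null set, and in each component of $U_0\setminus\supp\Delta V$ the function $V$ is a single one of the $H_j+c_\nu$.}

Constant $g_j$ were treated by Bergkvist and Rullg\aa rd \cite{BR}, and points satisfying non-degeneracy conditions by Borcea and B\o gvad \cite{BB}. The only proof of the general case that we know of is the one in \cite{BBB}. It combines a propagation lemma for extreme values of the gradient, a description of piecewise harmonic functions, an induction over $k$ with a Non-Return Lemma, and a separate discussion of the points where the $g_j$ collide.

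The proof given here uses none of these steps and treats all points alike. If infinitely many constants occurred for one index $i$, we could find a convergent sequence of points where $\nabla V=\nabla H_i$ and where $V-H_i$ takes distinct values. In \S2 we join two of these points by a path along which every $H_j-H_i$, $j\ne i$, has non-vanishing derivative. In \S1 we show that $V-H_i$ has the same value at the two ends of such a path. This contradiction is the whole proof, and it is written out in \S3.

The other theorem of \cite{BBB} concerns the Cauchy transform $\hat\mu(z)=\int (z-\zeta)^{-1}d\mu(\zeta)$. By an \emph{analytic arc} we mean the image of $[0,1]$ under a non-constant real analytic map. In \S4 we deduce:

{\bf Theorem 2.} \emph{Let $\mu$ be a finite positive measure with compact support in $\mathbf C$. If $P(z,\hat\mu(z))=0$ almost everywhere for some non-zero polynomial $P$, then $\supp\mu$ is a finite union of analytic arcs and points.}

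When $\supp\mu$ is assumed to be a null set this is \cite[Theorem 2]{BBB}. The support is there called a real analytic set of dimension at most one, with end points allowed, as the example in \cite[\S5.1]{BBB} shows. The result is quoted without the null set assumption in \cite{BS}. Shapiro \cite[\S6]{Sh} recently pointed out that \cite{BBB} does require the assumption and asked whether it can be removed. Theorem 2 shows that it can. A version of Theorem 1 in higher dimensions is given in \S5.

\head{1. A Key Lemma}

We identify $\mathbf C$ with $\mathbf R^2$. In this section $f_1,\ldots,f_k$ are real $C^1$-functions in an open disk $D$, and $u$ is a subharmonic function in $D$ such that
\[
\nabla u(z)\in\{\nabla f_1(z),\ldots,\nabla f_k(z)\}\quad\text{for almost every }z\in D.\tag{1}
\]
The gradient is locally bounded, and a subharmonic function is at each point the limit of its means over small disks. Hence $u$ is locally Lipschitz. In particular it is differentiable almost everywhere.

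{\bf 1.1. Lemma.} \emph{If $\varphi$ is differentiable at $p\in D$ and $u-\varphi$ has a local maximum at $p$, then $\nabla\varphi(p)=\nabla f_j(p)$ for some $j$.}

\emph{Proof.} Take $p=0$ and set $v(z)=u(z)-u(0)-\nabla\varphi(0)\cdot z$. Then $v$ is subharmonic, $v(0)=0$ and $v(z)\le o(|z|)$. If the assertion fails, (1) gives constants $0<c<L$ with $c\le|\nabla v|\le L$ almost everywhere near $0$. For small $r$ the function $w=v+Lr$ is therefore non-negative and subharmonic in $|z|<r$, and
\[
\Delta(w^2)\ge 2|\nabla w|^2\ge 2c^2
\]
as distributions. (The first inequality holds for the mollifications of $w$, since it is immediate for smooth non-negative subharmonic functions, and it passes to the limit.) Thus $w^2-c^2|z|^2/2$ is subharmonic, and the maximum principle gives
\[
L^2r^2=w(0)^2\le\max_{|z|=r}w^2-\tfrac12c^2r^2\le (Lr+o(r))^2-\tfrac12c^2r^2 .
\]
This is false for small $r$.\hfill$\Box$

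{\bf 1.2. Lemma.} \emph{Suppose that $f_i=0$ for one index $i$. Let $\gamma\colon[0,1]\to D$ be a $C^1$-path such that $(f_j\circ\gamma)'$ has no zeros for $j\ne i$. If $u$ is differentiable with $\nabla u=0$ at $\gamma(0)$ and $\gamma(1)$, then $u(\gamma(0))=u(\gamma(1))$.}

\emph{Proof.} If not, we may assume $u(\gamma(1))>u(\gamma(0))$ after reversing the path. Choose $\epsilon>0$ smaller than $u(\gamma(1))-u(\gamma(0))$ and smaller than $\min|(f_j\circ\gamma)'|$ for every $j\neq i$. The function $h(t)=u(\gamma(t))-\epsilon t$ satisfies $h(1)>h(0)$ and $h'(1)=-\epsilon<0$. So it attains its maximum only in the open interval $(0,1)$.

Let $B\subset D$ be a closed disk containing the path in its interior. For $N=1,2,\ldots$ let $(z_N,t_N)$ be a maximum point of
\[
u(z)-\epsilon t-N|z-\gamma(t)|^2,\qquad (z,t)\in B\times[0,1].
\]
The maximum is at least $\max h$, and $u$ is bounded on $B$. Hence along a subsequence $t_N\to t_*$ and $z_N\to\gamma(t_*)$, where $h(t_*)=\max h$. In particular $(z_N,t_N)$ is eventually an interior point. Lemma 1.1 in the variable $z$ and differentiation in $t$ then give
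\[
2N(z_N-\gamma(t_N))=\nabla f_j(z_N),\qquad 2N(z_N-\gamma(t_N))\cdot\gamma'(t_N)=\epsilon,
\]
where $j$ can be taken fixed along a further subsequence. In the limit we get $(f_j\circ\gamma)'(t_*)=\epsilon$. This is impossible both for $j=i$ and for $j\ne i$.\hfill$\Box$

{\bf Remark.} The ideas of this section come from the theory of Hamilton--Jacobi equations. Lemma 1.1 says that $u$ is a viscosity subsolution of $\min_j|\nabla u-\nabla f_j|=0$ in the sense of Crandall and Lions \cite{CL}. One-sided bounds on the Laplacian are a known means of selecting among almost everywhere solutions, see \cite{L}. The proof of Lemma 1.2 is the usual doubling of variables, see \cite{CEL}. The lemma takes over the role of the propagation results in \cite{BR,BB,BBB}. Unlike \cite[Lemma 1.1]{BBB}, it allows the derivatives $(f_j\circ\gamma)'$ to have different signs.

\head{2. Monotone Paths}

{\bf 2.1. Factorization.} Let $f$ be a non-constant harmonic function near $0$ with $f(0)=0$. As recalled in \cite[\S2.5]{BBB}, one has $f=\mathfrak{Re}(w^d)$ for some $d\ge1$ and some conformal coordinate $w=w(z)$ with $w(0)=0$. Now $\mathfrak{Re}(w^d)$ is a product of $d$ real linear forms in $w$. Hence $f$ is a product of real analytic functions $\ell$ with $\ell(0)=0$ and $\nabla\ell(0)\ne0$.

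{\bf 2.2. Lemma.} \emph{Let $\{f_j\}$ be a finite family of harmonic functions in a disk $D$ centered at $0$, all vanishing at $0$. Let $p_n\to0$ be points of $D$ with $f_j(p_n)\neq0$ for all $j$ and $n$. Then there are $m\ne n$ and a $C^1$-path $\gamma$ in $D$ from $p_m$ to $p_n$ such that no $(f_j\circ\gamma)'$ has a zero.}

\emph{Proof.} We find coordinates $(a,b)$ in which a straight segment will do. Factor the $f_j$ as in \S2.1 and pass to a subsequence along which $p_n/|p_n|$ converges. Rotate the axes so that the limit has positive real part and $\partial_y\ell(0)\ne0$ for every factor $\ell$. Writing $p_n=(x_n,y_n)$, we then have $|y_n|<Mx_n$ for some $M$ and all large $n$. By the implicit function theorem each factor has the form
\[
\ell(x,y)=e(x,y)\,(y-x\sigma(x)),
\]
where $e$ and $\sigma$ are real analytic near $0$ and $e(0,0)\ne0$.

The finitely many functions $\sigma$, together with the constants $\pm M$, are totally ordered on some interval $0<x<\delta$. Since $\ell(p_n)\ne0$, we can pass to a subsequence and find two consecutive ones $\sigma_-<\sigma_+$ with $\sigma_-(x_n)<y_n/x_n<\sigma_+(x_n)$. Define the real analytic map
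\[
\Phi(a,b)=\bigl(x,\;a\sigma_-(x)+b\sigma_+(x)\bigr),\qquad x=a+b.
\]
Then $p_n=\Phi(a_n,b_n)$ with $a_n,b_n>0$ and $a_n+b_n=x_n\to0$. For each factor we have
\[
\ell\circ\Phi=(e\circ\Phi)\cdot\bigl[\,a\,(\sigma_--\sigma)(x)+b\,(\sigma_+-\sigma)(x)\,\bigr].
\]
As $\sigma$ does not lie strictly between $\sigma_-$ and $\sigma_+$, the two differences do not have opposite signs on $(0,\delta)$, and at most one of them is identically zero. Up to sign, $\ell\circ\Phi$ is therefore a sum of one or two terms of the form
\[
a\,x^d\,G(a,b)\quad\text{or}\quad b\,x^d\,G(a,b),\tag{2}
\]
where $d\ge0$ and $G$ is real analytic and positive near $(0,0)$.

Choose $C$ and a disk around $(0,0)$ which $\Phi$ maps into $D$, in which these formulas hold, and in which $|\nabla\log G|\le C$ for all the functions $G$. Fix $n$ so large that $(a_n,b_n)$ lies in this disk and $Cx_n<1/2$. Then fix $m$ with $a_m\le a_n/2$ and $b_m\le b_n/2$. Let $(a(t),b(t))$, $0\le t\le1$, run with constant speed along the segment from $(a_m,b_m)$ to $(a_n,b_n)$. Then
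\[
a'/a\ge\tfrac12,\qquad b'/b\ge\tfrac12,\qquad x'>0,\qquad |(\log G)'|\le Cx_n<\tfrac12 .
\]
So every term (2) is positive and has a positive derivative along the segment. These properties are preserved by sums and products, so up to sign each $f_j\circ\Phi$ has them. Take $\gamma(t)=\Phi(a(t),b(t))$.\hfill$\Box$

\head{3. Proof of Theorem 1}

Condition $(*)$ says that $\nabla V\in\{\nabla H_1,\ldots,\nabla H_k\}$ almost everywhere in $U$. As in \S1, $V$ is locally Lipschitz. We first prove a local form of the theorem.

{\bf 3.1. Proposition.} \emph{Let $p\in U$ and normalize the $H_j$ by $H_j(p)=V(p)$. Then $V(z)\in\{H_1(z),\ldots,H_k(z)\}$ for every $z$ near $p$.}

\emph{Proof.} Take $p=0$ and a disk $D\subset U$ centered there. We may assume that the $H_j$ are distinct, so that $\Gamma=\bigcup_{i\ne j}\{H_i=H_j\}$ is a null set. Let $E_i$ be the set of points in $D\setminus\Gamma$ where $V$ is differentiable and $\nabla V=\nabla H_i$. The sets $E_i$ cover almost all of $D$.

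We claim that $u=V-H_i$ takes only finitely many values on the part of $E_i$ in some neighborhood of $0$. Otherwise there are points $p_n\in E_i$ with $p_n\to0$ and with all $u(p_n)$ distinct. Set $f_j=H_j-H_i$, so that (1) holds. Lemma 2.2, applied to the $f_j$ with $j\neq i$, gives a path between two points $p_m$ and $p_n$. Lemma 1.2 then gives $u(p_m)=u(p_n)$, a contradiction.

Hence a finite product of functions $V-H_i-c$ vanishes almost everywhere near $0$, and by continuity it vanishes everywhere near $0$. The factors with $c\ne0$ have no zeros in a smaller neighborhood and can be dropped.\hfill$\Box$

{\bf 3.2. End of the proof.} Cover the closure of $U_0$ by finitely many neighborhoods from Proposition 3.1. This gives finitely many distinct functions $F_1,\ldots,F_s$ of the form $H_j+c_\nu$ such that $V$ agrees with one of them at each point of $U_0$. Off the closed null set $\bigcup_{\alpha\ne\beta}\{F_\alpha=F_\beta\}$, the continuous function $V$ is locally equal to a single $F_\alpha$, hence harmonic. So $U_0\cap\supp\Delta V$ is a null set. In a component of $U_0\setminus\supp\Delta V$ the function $V$ is harmonic and equals some $F_\alpha$ on an open subset. It therefore equals $F_\alpha$ in the whole component.\hfill$\Box$

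\head{4. Algebraic Cauchy Transforms: Proof of Theorem 2}

{\bf 4.1. The support near a point.} Keep the notation of Proposition 3.1 and its proof. By \S2.1, near $0$ the set $\Gamma$ is a finite union of smooth real analytic curves through $0$. In a small disk it thus consists of analytic arcs that start at $0$, are otherwise disjoint, and cut the disk into sectors. In each sector $V$ is a single $H_j$. If the same $H_j$ occurs on both sides of an arc, then $V$ is harmonic across that arc, away from $0$. If not, the identity principle shows that the whole arc lies in $\supp\Delta V$. Consequently \emph{there is a finite union of analytic arcs and points which lies in $\supp\Delta V$ and contains all points of $\supp\Delta V$ near $0$.}

To apply this to algebraic functions we must dispose of poles. Recall that if $W(z)=\int\log|z-s|\,d\lambda(s)$ is the potential of a finite positive measure $\lambda$ with compact support, then $\Delta W=2\pi\lambda$ and $2\,\partial W/\partial z=\hat\lambda$.

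{\bf 4.2. Lemma.} \emph{Suppose that $\lambda(\{0\})=0$ and that $W$ satisfies $(*)$ near $0$ with meromorphic functions $g_j$. Then $(*)$ remains true in a smaller neighborhood when the $g_j$ with a pole at $0$ are omitted.}

\emph{Proof.} Let $d\ge1$ be the highest order of a pole at $0$, and let $J$ be the set of indices for which it occurs. By repeating the argument, it suffices to show that the $g_j$ with $j\in J$ can be omitted. If they cannot, there are points $0\ne p_n\to0$ at which $W$ is differentiable and $\partial W/\partial z=g_j$ for some $j\in J$. With $r_n=|p_n|$ set
\[
w_n(z)=r_n^{d-1}\bigl(W(p_n+r_nz)-W(p_n)\bigr),\qquad g_{j,n}(z)=r_n^d\,g_j(p_n+r_nz),\qquad |z|\le\tfrac12 .
\]
Then $w_n$ satisfies $(*)$ with the $g_{j,n}$. There are constants $0<\epsilon<L$ such that for large $n$ and all $|z|\le1/2$
\[
\epsilon<2|g_{j,n}(z)|<L\quad(j\in J),\qquad 2|g_{j,n}(z)|<\epsilon\quad(j\notin J).\tag{3}
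\]
So the $w_n$ are $L$-Lipschitz, $w_n(0)=0$ and $|\nabla w_n(0)|>\epsilon$. With $dA$ denoting area measure,
\[
\int_{|z|<1/2}|\nabla w_n|\,dA\le r_n^{d-1}\int\Bigl(\frac1{r_n}\int_{|\zeta|<2r_n}\frac{dA(\zeta)}{|\zeta-s|}\Bigr)d\lambda(s).
\]
The expression in brackets is at most $4\pi$ and tends to $0$ for $s\ne0$. As $\lambda(\{0\})=0$, the right-hand side tends to $0$. The Arzel\`a--Ascoli theorem now shows that $w_n\to0$ uniformly.

For large $n$ the function $w_n(z)-\epsilon|z|$ is thus negative on $|z|=1/2$. It vanishes at $0$ and takes positive values near $0$. Hence it has a maximum at a point with $0<|z|<1/2$. At this point Lemma 1.1 gives $2|g_{j,n}(z)|=\epsilon$ for some $j$, contrary to (3).\hfill$\Box$

{\bf 4.3. Proof of Theorem 2.} By compactness it suffices to show that the conclusion of \S4.1 holds for $\supp\mu$ near each point, which we take to be $0$. By Puiseux's theorem there are an integer $M\ge1$ and functions $\alpha_j$, meromorphic near $0$, such that the roots of $P(\zeta^M,\cdot)$ are the numbers $\alpha_j(\zeta)$ for small $\zeta\ne0$. Write $\mu=c\,\delta_0+\nu$ with $\nu(\{0\})=0$, and define the positive measure $\lambda$ by
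\[
\int\phi\,d\lambda=\int\sum_{s^M=w}\phi(s)\,d\nu(w).
\]
Then $\lambda(\{0\})=0$, and $\supp\lambda$ is the inverse image of $\supp\nu$ under $\zeta\mapsto\zeta^M$. Almost everywhere near $0$ we have
\[
\hat\lambda(\zeta)=M\zeta^{M-1}\hat\nu(\zeta^M)\in\bigl\{M\zeta^{M-1}\alpha_j(\zeta)-Mc/\zeta\bigr\}_j .
\]
By Lemma 4.2 the potential of $\lambda$ satisfies $(*)$ near $0$ with holomorphic functions. So \S4.1 applies to $\supp\lambda$. The map $\zeta\mapsto\zeta^M$ takes analytic arcs to analytic arcs, and the conclusion follows for $\supp\nu$. Adding the origin if $c>0$, we obtain it for $\supp\mu$.\hfill$\Box$

\head{5. Further Directions: Several Variables}

Extensions to plurisubharmonic functions are asked for in \cite[\S5.3]{BBB}. If one admits resolution of singularities, which was not used above, the same proof gives the following.

{\bf 5.1. Theorem.} \emph{Let $V$ be subharmonic and $H_1,\ldots,H_k$ real analytic near $p\in\mathbf R^N$, with $\nabla V\in\{\nabla H_1,\ldots,\nabla H_k\}$ almost everywhere. Then at every point near $p$ the function $V-V(p)$ agrees with one of the $H_j-H_j(p)$.}

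\emph{Proof.} The arguments of \S1 hold in $\mathbf R^N$, with $c^2|z|^2/N$ in place of $c^2|z|^2/2$. To repeat the proof of Proposition 3.1 we only need Lemma 2.2 for real analytic $f_j$ in a ball $D$. By Hironaka's theorem, in the form of \cite[Corollary 4.9]{BM}, there is a proper real analytic map $\pi$ from a real analytic manifold onto $D$ such that $(\prod_jf_j)\circ\pi$ is locally a monomial times a non-vanishing function in suitable coordinates.

Lift the $p_n$ to points $q_n$, pass to a convergent subsequence, and take such coordinates centered at the limit. Each $f_j\circ\pi$ is then a non-constant monomial times a non-vanishing function. After passing to a further subsequence and changing signs, all coordinates occurring in the monomials are positive at every $q_n$. Fix a large $n$, and then $m$ with $|q_m|\le|q_n|$ such that each of these coordinates is at most half as large at $q_m$ as at $q_n$. Along the segment from $q_m$ to $q_n$ the monomials have logarithmic derivative at least $1/2$, while the non-vanishing factors contribute $O(|q_n|)$. The image of the segment under $\pi$ is the required path.\hfill$\Box$

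\begin{thebibliography}{99}

\bibitem{BR} T.~Bergkvist and H.~Rullg\aa rd, \emph{On polynomial eigenfunctions for a class of differential operators}, Math. Res. Lett. 9 (2002), 153--171.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BBB} J.-E.~Bj\"ork, J.~Borcea and R.~B\o gvad, \emph{Subharmonic configurations and algebraic Cauchy transforms of probability measures}, arXiv:0912.4650.

\bibitem{BS} R.~B\o gvad and B.~Shapiro, \emph{On motherbody measures with algebraic Cauchy transform}, arXiv:1406.1972.

\bibitem{BB} J.~Borcea and R.~B\o gvad, \emph{Piecewise harmonic subharmonic functions and positive Cauchy transforms}, Pacific J. Math. 240 (2009), 231--265.

\bibitem{CEL} M.~G.~Crandall, L.~C.~Evans and P.-L.~Lions, \emph{Some properties of viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 282 (1984), 487--502.

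\bibitem{CL} M.~G.~Crandall and P.-L.~Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{L} P.-L.~Lions, \emph{Generalized Solutions of Hamilton--Jacobi Equations}, Research Notes in Mathematics 69, Pitman, 1982.

\bibitem{Sh} B.~Shapiro, \emph{Algebraic defect and positive mother-body measures}, arXiv:2608.02822.

\end{thebibliography}

\end{document}
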